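\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\bs\boldsymbol
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\KK}{\mathscr K}
\newcommand{\W}{\mathscr W}
\newcommand{\I}{\mathcal I}
\newcommand{\bD}{\mathbf D}
\newcommand{\bN}{\mathbf N}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\bR}{\mathbf R}
\newcommand{\bu}{\bs u}
\newcommand{\bv}{\bs v}
\newcommand{\bw}{\bs w}
\newcommand{\bg}{\bs g}
\newcommand{\bG}{\bs G}
\newcommand{\ff}{\bs f}
\newcommand{\sig}{\bs\sigma}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Strong solutions and integrable multipliers for compressible thick flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

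\begin{abstract}
We consider barotropic compressible fluids whose deformation rate cannot exceed a given variable threshold. On the torus of any dimension, for large data away from vacuum, we prove the existence of global strong solutions, both in the viscous and in the inviscid case. The Lagrange multiplier of the constraint is a function of class $L\log^2L$. This system had been solved only in one dimension. We also show that weak solutions exist for discontinuous densities, that every weak solution is strong when the initial density is in $H^1$, and that the viscous plane flow is then unique. Finally, we derive the model, in any dimension, as the limit $p\to\infty$ of compressible power-law flows with inertia.
\end{abstract}

\maketitle

\section{Introduction}

In concentrated suspensions the viscosity may jump by orders of magnitude at a critical shear rate. In the thick fluid model of \cite{R} (see also \cite{DS}) this value cannot be exceeded, so that the deformation rate $\bD\bu=\frac12(\nabla\bu+\nabla^T\bu)$ of the velocity $\bu$ satisfies
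\begin{equation}\label{constraint}
|\bD\bu|\le\psi
\end{equation}
for a given positive $\psi=\psi(x,t)$. The incompressible theory was recently developed by Rodrigues and Santos \cite{RS}, following \cite{MRS} and \cite{ARS}. They obtain strong and weak solutions, with or without viscosity, and a Lagrange multiplier in the dual of $L^\infty$. The compressible model was derived by Bresch, Burtea and Szlenk \cite{BBS} as the limit of power-law fluids when the exponent $p$ tends to infinity. On the one-dimensional torus they obtain the limit system with its multiplier, a result extended to the real line in \cite{LYZ}. In higher dimensions they neglect the inertia and obtain only a variational inequality, pointing out that the available regularity does not yield the system with the multiplier. Related results for large data are the weak solutions of \cite{FLM}, where a singular bulk viscosity bounds $\dv\bu$, the solutions and estimates of \cite{M1,M2} for very rapidly growing viscosities, and the dissipative solutions of \cite{AFN}, which carry a defect measure. To our knowledge, three questions thus remained open for $d\ge2$ in the presence of inertia: the solvability of the compressible thick flow, the existence of its multiplier, and the limit $p\to\infty$. We answer them in the periodic setting of \cite{BBS}, for densities away from vacuum.

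Let $\Omega=\R^d/\mathbb Z^d$, $d\ge2$, and $Q_t=\Omega\times(0,t)$. Given $T>0$, a viscosity $\nu\ge0$ and a pressure law $P$, we look for the density $\rho$, the velocity $\bu$ and the multiplier $\lambda$ such that, in $Q_T$,
\begin{equation}\label{system}
\begin{cases}
\partial_t\rho+\dv(\rho\bu)=0,\\
\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)-\dv\big((\nu+\lambda)\bD\bu\big)+\nabla P(\rho)=\rho\ff,\\
|\bD\bu|\le\psi,\qquad\lambda\ge0,\qquad\lambda\big(|\bD\bu|-\psi\big)=0,
\end{cases}
\end{equation}
with $\rho(0)=\rho^0$ and $\bu(0)=\bu^0$. Below the threshold these are the compressible Navier-Stokes equations if $\nu>0$ and the compressible Euler equations if $\nu=0$. The model of \cite{BBS} corresponds to $\nu=0$, $\psi=1$, $\ff=\bs0$ and $P=\rho^\gamma$.

We write $\|\cdot\|_q$ for the $L^q$ norm in $\Omega$ or in $Q_T$, and we set
\begin{gather*}
\K_{\psi(t)}=\{\bw\in\bs H^1(\Omega):|\bD\bw|\le\psi(t)\text{ a.e.}\},\qquad \W=H^1\big(0,T;\bs L^2(\Omega)\big),\\
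\KK_\psi=\{\bv\in\bs L^\infty(Q_T):\bv(t)\in\K_{\psi(t)}\text{ for a.e. }t\}.
\end{gather*}
A dot always denotes the derivative along $\bu$, that is, $\dot\phi=\partial_t\phi+\bu\cdot\nabla\phi$.

Consider pairs $(\rho,\bu)$, with $\log\rho\in L^\infty(Q_T)$ and $\bu\in\KK_\psi$, that satisfy the continuity equation and $\rho(0)=\rho^0$ in the sense of distributions. Such a pair is a \emph{weak solution} if, for each $\bv\in\KK_\psi\cap\W$ and a.e. $t\in(0,T)$,
\begin{multline}\label{weak}
\I_t(\bv):=\tfrac12\int_\Omega\rho|\bu-\bv|^2(t)-\tfrac12\int_\Omega\rho^0|\bu^0-\bv(0)|^2+\int_{Q_t}\rho(\dot\bv-\ff)\cdot(\bu-\bv)\\
+\tfrac\nu2\int_{Q_t}\big(|\bD\bu|^2-|\bD\bv|^2\big)-\int_{Q_t}P(\rho)\dv(\bu-\bv)\le0.
\end{multline}
It is a \emph{strong solution} if
\begin{equation}\label{class}
\rho\in L^\infty\big(0,T;H^1(\Omega)\big),\qquad\bu\in\W,\qquad\bu(0)=\bu^0
\end{equation}
and, with $\bg=\rho(\ff-\dot\bu)-\nabla P(\rho)\in\bs L^2(Q_T)$,
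\begin{equation}\label{strong}
\nu\int_{Q_T}\bD\bu:\bD(\bv-\bu)\ge\int_{Q_T}\bg\cdot(\bv-\bu),\qquad\forall\bv\in\KK_\psi.
\end{equation}
Taking $\bv=\bu$ outside a time interval, we see that \eqref{strong} holds on every subinterval. Under \eqref{class}, the continuity equation gives
\begin{equation}\label{link}
\I_t(\bv)=\int_{Q_t}\Big(\nu\bD\bu:\bD(\bu-\bv)-\bg\cdot(\bu-\bv)-\tfrac\nu2|\bD(\bu-\bv)|^2\Big),
\end{equation}
so strong solutions are weak solutions.

Our guiding idea is taken from \cite{RS}. The constraint supplies the bounds usually provided by the viscosity, and admissible test functions can be made from the solution itself, by averaging it and shrinking it by a scalar factor that compensates for the variation of $\psi$.

In Section 2 we construct strong solutions for $\nu>0$ and any pressure law, monotone or not, and we prove their uniqueness and continuous dependence for $d=2$.

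Section 3 contains the main estimate. We replace the regularisation in time of \cite[Lemma 3.3]{RS} by one in space and time, in the spirit of Brezis and Stampacchia \cite{BS}, and we compare $\rho$ with an auxiliary density, transported by $\bu$ but compressed by the regularised velocity. It follows that every weak solution with $\rho^0\in H^1(\Omega)$ is strong. If $P'>0$ the estimate does not use the viscosity, and it gives the existence of solutions for $\nu=0$.

In Section 4 we show that the stress produced by the constraint, which at first is only a measure, is a function in $L\log^2L$. This leads to our main result, Theorem \ref{main}, on the global solvability of \eqref{system}. The test function used there is modelled on that of De Pascale, Evans and Pratelli \cite{DEP} for scalar transport densities. Weighted derivative estimates were also used to obtain integrable stresses in \cite{BBMS}.

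Finally, in Section 5 we prove that dissipative solutions of the power-law system, in particular finite energy weak solutions, converge along subsequences to thick flows as $p\to\infty$, and we identify the limit of their stresses.

\section{Strong solutions to the variational inequality with $\nu>0$}

The following assumptions are in force throughout:
\begin{gather}
0<\psi_*\le\psi\le\psi^*,\qquad\psi\in W^{1,\infty}\big(0,T;L^\infty(\Omega)\big)\cap L^\infty\big(0,T;W^{2,\infty}(\Omega)\big),\label{Apsi}\\
P\in C^2(0,\infty),\qquad P'>0\ \text{ if }\nu=0,\label{AP}\\
\ff\in L^2\big(0,T;\bs H^1(\Omega)\big),\qquad\bu^0\in\K_{\psi(0)},\qquad\eta^0:=\log\rho^0\in L^\infty(\Omega).\label{Adata}
\end{gather}
For strong solutions we also need
\begin{equation}\label{AH1}
\rho^0\in H^1(\Omega).
\end{equation}
Positive constants $c$, $C$ depend only on the data, unless otherwise stated.

By the inequalities of Korn and Morrey, if $|\bD\bw|\le\psi^*$ then
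\begin{equation}\label{korn}
\|\nabla\bw\|_q\le C_q\quad(q<\infty),\qquad\|\bw\|_{C^{0,1/2}(\Omega)}\le C(1+\|\bw\|_2).
\end{equation}
Hence subsets of $\KK_{\psi^*}$ that are bounded in $\W$ are relatively compact in $\bs C(\overline Q_T)$, see \cite{Simon}. We also have $|\nabla^2\bw|\le3|\nabla\bD\bw|$, since
$\partial_j\partial_kw_i=\partial_j(\bD\bw)_{ik}+\partial_k(\bD\bw)_{ij}-\partial_i(\bD\bw)_{jk}$.

Set $\psi(t)=\psi(0)$ for $t<0$ and $\ell=(\|\partial_t\psi\|_\infty+\|\Delta\psi\|_\infty)/\psi_*$. With $e^{s\Delta}$ the heat semigroup on $\Omega$, we have
\begin{equation}\label{shrink}
\psi(t')\le(1+\ell s)\psi(t),\qquad e^{s\Delta}\psi(t')\le(1+\ell s)\psi(t)\qquad\text{if }|t-t'|\le s.
\end{equation}

We use the following facts from the DiPerna-Lions theory \cite[Section II]{DL}, for a bounded field $\bu$ with $|\bD\bu|\le\psi^*$. Suppose $\phi\in L^\infty(0,T;L^\gamma(\Omega))^n$, $\gamma>1$, solves $\dot\phi=\xi\in L^1(Q_T)^n$, $\phi(0)=\phi^0$, and $\beta\in C^1(\R^n)$ has bounded gradient. Then, by the commutator lemma, $\beta(\phi)$ solves the transport equation with source $\nabla\beta(\phi)\cdot\xi$ and datum $\beta(\phi^0)$. In particular, for a.e. $t$,
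\begin{equation}\label{chain}
\int_\Omega\beta(\phi(t))=\int_\Omega\beta(\phi^0)+\int_{Q_t}\big(\nabla\beta(\phi)\cdot\xi+\beta(\phi)\dv\bu\big).
\end{equation}
For bounded $\phi^0$ and $\xi$ there is a unique bounded solution. It belongs to $C([0,T];L^2(\Omega))$ and satisfies $\|\phi\|_\infty\le\|\phi^0\|_\infty+T\|\xi\|_\infty$. The continuity equation has exactly one solution in $L^\infty(0,T;L^\gamma(\Omega))$, namely
\begin{equation}\label{eta}
\rho=e^\eta,\qquad\dot\eta=-\dv\bu,\qquad\eta(0)=\eta^0,
\end{equation}
and so $c\le\rho\le C$.

Although $\nabla\bu$ may be unbounded, this transport preserves $H^1$.

\begin{lemma}\label{transport}
Let $\bu$ be as above and let $\dot\phi=\xi$, $\phi(0)=\phi^0$, where the scalar functions $\phi^0\in H^1(\Omega)$, $\xi\in L^2(0,T;H^1(\Omega))$ and $\phi$ are bounded. Then $\partial_t\phi\in L^\infty(0,T;L^2(\Omega))$ and
\begin{equation}\label{H1}
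\|\nabla\phi(t)\|_2^2\le C\Big(\|\nabla\phi^0\|_2^2+\int_{Q_t}|\nabla\xi|^2\Big),\qquad t\in[0,T],
\end{equation}
with $C=C(d,T,\psi^*)$. Moreover, for $\alpha\in C^1(\R)$ and a.e. $t$,
\begin{multline}\label{weighted}
\Big[\int_\Omega\alpha(\phi)|\nabla\phi|^2\Big]_0^t=2\int_{Q_t}\alpha(\phi)\big(\nabla\phi\cdot\nabla\xi-\bD\bu\,\nabla\phi\cdot\nabla\phi\big)\\
+\int_{Q_t}\big(\alpha'(\phi)\xi+\alpha(\phi)\dv\bu\big)|\nabla\phi|^2.
\end{multline}
\end{lemma}

\begin{proof}
If $\bu$, $\xi$ and $\phi^0$ are smooth in $x$, then $\bs q=\nabla\phi$ satisfies
\begin{equation}\label{q}
\dot{\bs q}=\nabla\xi-(\nabla\bu)^T\bs q.
\end{equation}
Since $(\nabla\bu)^T\bs q\cdot\bs q=\bD\bu\,\bs q\cdot\bs q$, Gr\"onwall's inequality gives \eqref{H1}. In general we mollify $\bu$, $\xi$ and $\phi^0$ in $x$. By uniqueness, the corresponding solutions converge weakly* to $\phi$, which proves \eqref{H1}. The equation then bounds $\partial_t\phi$.

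Now \eqref{q} holds in the sense of distributions, with right hand side in $\bs L^1(Q_T)$. We apply \eqref{chain} to $(\phi,\bs q)$ with $\beta=\alpha(\phi)\,n|\bs q|^2/(n+|\bs q|^2)$, after cutting $\alpha$ off outside the range of $\phi$. Letting $n\to\infty$ we get \eqref{weighted} by dominated convergence.
\end{proof}

The next lemma is an instance of the method of \cite{BS}.

\begin{lemma}\label{H2}
Let $\nu>0$, $\bg\in\bs L^2(\Omega)$, and let $\bw\in\K_{\psi(t)}$ satisfy
$\nu\int_\Omega\bD\bw:\bD(\bv-\bw)\ge\int_\Omega\bg\cdot(\bv-\bw)$ for all $\bv\in\K_{\psi(t)}$. Then $\|\nabla\bD\bw\|_2\le C(\|\bg\|_2+\|\bw\|_2)$.
\end{lemma}

\begin{proof}
By \eqref{shrink}, $\bv=\frac1\tau\int_0^\infty e^{-s/\tau-\ell s}e^{s\Delta}\bw\,ds$ belongs to $\K_{\psi(t)}$ for $\tau>0$, and $\bw-\bv=\tau(\ell\bv-\Delta\bv)$. As $\bD\bv:\bD(\bw-\bv)\le\bD\bw:\bD(\bw-\bv)$, we obtain
$$\nu\|\nabla\bD\bv\|_2^2\le\int_\Omega\bg\cdot(\ell\bv-\Delta\bv)\le C\|\bg\|_2\big(\|\bw\|_2+\|\nabla\bD\bv\|_2\big),$$
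and we let $\tau\to0$.
\end{proof}

\begin{theorem}\label{viscous}
Assume \eqref{Apsi}--\eqref{AH1} and $\nu>0$. Then there exists a strong solution.
\end{theorem}

\begin{proof}
Let $T/h\in\mathbb N$, $t_n=nh$, and let $\ff^n$ be the mean of $\ff$ on $(t_{n-1},t_n]$. Given $\bu^{n-1}\in\K_{\psi(t_{n-1})}$ and $\rho^{n-1}\in H^1(\Omega)$ with bounded logarithm, let $\bu^n\in\K_{\psi(t_n)}$ be the unique solution of the coercive variational inequality
\begin{equation}\label{step}
\nu\int_\Omega\bD\bu^n:\bD(\bv-\bu^n)\ge\int_\Omega(\bs b^n-\rho^{n-1}\bs a^n)\cdot(\bv-\bu^n),\qquad\forall\bv\in\K_{\psi(t_n)},
\end{equation}
where
$$\bs a^n=\tfrac1h(\bu^n-\bu^{n-1}),\qquad\bs b^n=\rho^{n-1}\big(\ff^n-\bu^{n-1}\cdot\nabla\bu^{n-1}\big)-\nabla P(\rho^{n-1}).$$
By Lemma \ref{H2}, $\bu^n\in\bs H^2(\Omega)$. We put $\bu_h=\bu^n$ on $(t_{n-1},t_n]$, let $\eta_h$ solve \eqref{eta} up to $t_n$ with velocity $\bu_h$, and set $\rho^n=e^{\eta_h(t_n)}$. Then $c\le\rho^n\le C$, and $\rho^n\in H^1(\Omega)$ by Lemma \ref{transport}, so the construction continues.

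Let $X_n=1+\sum_{j=1}^nh\big(\|\bs a^j\|_2^2+\|\nabla\bD\bu^j\|_2^2\big)$. By \eqref{korn} and \eqref{H1},
$$\|\bu^n\|_2^2+\|\bs b^n\|_2^2\le C\big(X_n+\|\ff^n\|_2^2\big).$$
By \eqref{shrink} we may take $\bv=\bu^{n-1}/(1+\ell h)$ in \eqref{step}. Since $\bv-\bu^n=-\frac h{1+\ell h}(\bs a^n+\ell\bu^n)$, we find
\begin{align*}
\tfrac\nu{2h}\big(\|\bD\bu^n\|_2^2-\|\bD\bu^{n-1}\|_2^2\big)&\le\int_\Omega(\bs b^n-\rho^{n-1}\bs a^n)\cdot(\bs a^n+\ell\bu^n)\\
&\le-c\|\bs a^n\|_2^2+C\big(X_n+\|\ff^n\|_2^2\big).
\end{align*}
Lemma \ref{H2} gives $\|\nabla\bD\bu^n\|_2^2\le C(\|\bs a^n\|_2^2+X_n+\|\ff^n\|_2^2)$. Summing both inequalities in $n$, we get $X_n\le C+C\sum_{j\le n}hX_j$. Hence $X_n\le C$ for small $h$.

The piecewise affine interpolants of the $\bu^n$ are therefore bounded in $\W$, and $\eta_h$ is bounded in $L^\infty(0,T;H^1(\Omega))\cap W^{1,\infty}(0,T;L^2(\Omega))$. Along a subsequence, $\bu_h$ and $\bu_h(\cdot-h)$ converge uniformly, and weakly in $L^2(0,T;\bs H^1(\Omega))$, to some $\bu\in\KK_\psi\cap\W$ with $\bu(0)=\bu^0$. Also $\eta_h\to\eta$ in $C([0,T];L^2(\Omega))$. Then \eqref{eta} and \eqref{class} hold, and the step function with values $\bs b^n-\rho^{n-1}\bs a^n$ converges weakly in $\bs L^2(Q_T)$ to $\bg$. Given $\bv\in\KK_\psi$, we test \eqref{step} with $\bv(t)/(1+\ell h)$ for $t\in(t_{n-1},t_n)$ and integrate in $t$. By the weak lower semicontinuity of $\|\bD\bu_h\|_2$, the limit is \eqref{strong}.
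\end{proof}

In the plane, an argument of Yudovich type gives continuous dependence.

\begin{theorem}\label{unique}
Let $d=2$ and $\nu>0$. Let $(\rho_i,\bu_i)$, $i=1,2$, be strong solutions with the same $P$, $\psi$ and $\ff$, and set
$y=\int_\Omega\big(\rho_1|\bu_1-\bu_2|^2+|\log(\rho_1/\rho_2)|^2\big)$. Then
$$y(t)\le A\big(y(0)/A\big)^\kappa,\qquad t\in[0,T],$$
where $A,\kappa>0$ depend on the data and on the norms of the solutions in \eqref{class}. In particular, the strong solution is unique.
\end{theorem}

\begin{proof}
Here $C$ may depend on those norms. Set $\bw=\bu_1-\bu_2$, $\delta=\eta_1-\eta_2$ and $\bs k=\ff-\partial_t\bu_2-\bu_2\cdot\nabla\bu_2$. Testing each inequality with the other solution, we have, for a.e. $t$,
\begin{multline*}
\tfrac12\tfrac d{dt}\int_\Omega\rho_1|\bw|^2+\nu\|\bD\bw\|_2^2\\
\le\int_\Omega\Big((\rho_1-\rho_2)\bs k\cdot\bw-\rho_1\bD\bu_2\,\bw\cdot\bw+\big(P(\rho_1)-P(\rho_2)\big)\dv\bw\Big).
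\end{multline*}
Moreover $\partial_t\delta+\bu_1\cdot\nabla\delta=-\dv\bw-\bw\cdot\nabla\eta_2$. With $\mu(t)=\|\bs k(t)\|_2+\|\nabla\eta_2(t)\|_2$, which is in $L^2(0,T)$, it follows that
$$y'+\nu\|\bD\bw\|_2^2\le Cy+C\mu\sqrt y\,\|\bw\|_\infty.$$
We use the Brezis-Gallou\"et inequality \cite{BG} in the form
$$\|\bw\|_\infty\le C\big(\log\tfrac1\eps\big)^{\frac12}\|\bw\|_{H^1}+C\sqrt\eps\,\|\bw\|_{C^{0,1/2}},\qquad0<\eps\le1/e,$$
obtained by mollifying at scale $\eps$ and applying the Cauchy-Schwarz inequality to the Fourier series of the mollified function. Take $A=1+e\max y$ and $\eps=y/A$. Where $y>0$ we get $y'\le C(1+\mu^2)\,y\log(A/y)$, that is, $\big(\log\log(A/y)\big)'\ge-C(1+\mu^2)$. Thus $y$ cannot leave the value zero, and the estimate holds with $\kappa=\exp\big(-C\int_0^T(1+\mu^2)\big)$.
\end{proof}

\section{Weak solutions and their regularity}

Given $\bw\in\KK_\psi$, extended by $\bu^0$ for $t<0$, and $0<\tau\le1$, we define
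\begin{equation}\label{J}
J_\tau\bw(t)=\frac1\tau\int_0^\infty e^{-s/\tau}e^{-\ell s}\,e^{s\Delta}\bw(t-s)\,ds.
\end{equation}
Without $e^{-\ell s}e^{s\Delta}$, this is the classical regularising sequence used in \cite{MRS} and \cite{RS}. The factor $e^{-\ell s}$ plays the role of their rescaling.

\begin{lemma}\label{regul}
The function $\bv=J_\tau\bw$ has the following properties:
\begin{enumerate}
\item[i)] $\bv\in\KK_\psi\cap H^1(0,T;\bs H^1(\Omega))\cap L^2(0,T;\bs H^3(\Omega))$ and
$$\bv+\tau(\partial_t\bv-\Delta\bv+\ell\bv)=\bw;$$
\item[ii)] $\|\bv\|_\infty\le\|\bw\|_\infty+\|\bu^0\|_\infty$, $\ \|\nabla^2\bv\|_\infty\le C\tau^{-1/2}$ and $\|\bv(0)-\bu^0\|_2^2\le C\tau$;
\item[iii)] $\bv\to\bw$ in $L^2(0,T;\bs H^1(\Omega))$ as $\tau\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The heat kernel is a probability density and $e^{-\ell s}(1+\ell s)\le1$. This gives the bound on $\|\bv\|_\infty$ and, by \eqref{shrink}, $|\bD\bv|\le\psi$. Formula \eqref{J} is Duhamel's formula for the equation in i), with $\bv(0)=(1+\tau\ell-\tau\Delta)^{-1}\bu^0\in\bs H^3(\Omega)$. The regularity in i) follows from the $L^2$ theory of the heat equation. Fourier series give $\|\bv(0)-\bu^0\|_2^2\le\tau(\ell\|\bu^0\|_2^2+\|\nabla\bu^0\|_2^2)$. From $\|\nabla e^{s\Delta}\bD\bw\|_\infty\le Cs^{-1/2}\psi^*$ we get $\|\nabla\bD\bv\|_\infty\le C\tau^{-1/2}$. Finally, iii) holds because $J_\tau$ is an approximate identity.
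\end{proof}

The following estimate is the core of this work. The auxiliary density stays at distance $\sqrt\tau$ from $\rho$ in $L^2$, and this exactly compensates the growth of $\|\nabla^2\bv\|_\infty$.

\begin{lemma}\label{key}
Assume \eqref{Apsi}--\eqref{Adata}, $\nu\ge0$, and let $(\rho,\bu)$ be a weak solution, $\eta=\log\rho$ and $\bv=J_\tau\bu$. Given $\zeta^0\in H^1(\Omega)\cap L^\infty(\Omega)$, define $\zeta$ and $Y$ by
$$\dot\zeta=-\dv\bv,\quad\zeta(0)=\zeta^0,\qquad Y(t)=\|\nabla\zeta(t)\|_2^2+\tfrac1\tau\|\eta(t)-\zeta(t)\|_2^2.$$
Then $\|\bu\|_\infty\le C$ and, for a.e. $t$,
\begin{equation}\label{keyest}
Y(t)+\int_{Q_t}\big(|\partial_t\bv|^2+\nu|\nabla\bD\bv|^2\big)+\tfrac1\tau|\I_t(\bv)|\le C\big(1+Y(0)\big).
\end{equation}
The constant $C$ is independent of $\tau$, and depends on $\rho^0$ and $\zeta^0$ only through a bound for $\|\eta^0\|_\infty+\|\zeta^0\|_\infty$. If $P'>0$, it is also independent of $\nu\in[0,1]$.
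\end{lemma}

\begin{proof}
Since $\dv\bu$ and $\dv\bv$ are bounded by $\sqrt d\,\psi^*$, the functions $\eta$ and $\zeta$ take values in a fixed compact interval. By Lemma \ref{transport}, $Y\in L^\infty(0,T)$. From $\I_t(\bs0)\le0$, Gr\"onwall's inequality and \eqref{korn} we get $\|\bu\|_\infty\le C$. Therefore
$$\bs z:=\tfrac1\tau(\bu-\bv)=\dot\bv-\Delta\bv+\bs b,\qquad\bs b=\ell\bv-\bu\cdot\nabla\bv,\qquad\|\bs b(t)\|_2\le C.$$

Let $\widehat P(s)=P(e^s)$. We write $\widehat P=P_1+P_2$, with $P_2=0$ if $P'>0$, and with $P_1(s)=s$ otherwise. In both cases $P_1'\ge c$ on the interval above, and $P_2$ occurs only when $\nu>0$. By Lemma \ref{regul} ii),
\begin{equation}\label{split}
\tfrac1\tau\I_t(\bv)\ge A_1+A_2+A_3+A_4-C,
\end{equation}
where
\begin{align*}
A_1&=\int_{Q_t}\rho(\dot\bv-\ff)\cdot\bs z,&A_2&=\tfrac\nu{2\tau}\int_{Q_t}\big(|\bD\bu|^2-|\bD\bv|^2\big),\\
A_3&=\int_{Q_t}\nabla\widehat P(\zeta)\cdot\bs z,&A_4&=-\tfrac1\tau\int_{Q_t}\big(\widehat P(\eta)-\widehat P(\zeta)\big)\dv(\bu-\bv).
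\end{align*}
We estimate these four terms from below.

We begin with the inertial term. Setting $r=e^\zeta$, we have
$$A_1=\int_{Q_t}\rho(\dot\bv-\ff)\cdot(\dot\bv+\bs b)-\int_{Q_t}(\rho-r)(\dot\bv-\ff)\cdot\Delta\bv-\int_{Q_t}r(\dot\bv-\ff)\cdot\Delta\bv.$$
The first integral is at least $c\int_{Q_t}|\dot\bv|^2-C$. Since $|\rho-r||\Delta\bv|\le C\tau^{-1/2}|\eta-\zeta|$, the second one is bounded in absolute value by $C\int_0^tY^{1/2}\|\dot\bv-\ff\|_2$. In the third one we integrate by parts so that only the bounded part of $\nabla\bv$ multiplies $\nabla r$. Let
$$\mathbf B=2\bD\bv-(\dv\bv)\mathbf I,\qquad\omega=|\bD\bv|^2-\tfrac12(\dv\bv)^2.$$
Then $|\mathbf B|+|\omega|\le C$, $\Delta\bv=\dv\mathbf B$ and $\mathbf B:\nabla\dot\bv=\dot\omega+\mathbf B:(\nabla\bv\nabla\bu)$. Hence, using Lemma \ref{regul} i),
$$-\int_{Q_t}r(\dot\bv-\ff)\cdot\Delta\bv=\int_{Q_t}\Big(\mathbf B\nabla r\cdot(\dot\bv-\ff)+r\mathbf B:(\nabla\bv\nabla\bu-\nabla\ff)+r\dot\omega\Big).$$
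The first term on the right is again bounded by $C\int_0^tY^{1/2}\|\dot\bv-\ff\|_2$, and the second by $C$, in view of \eqref{korn}. As $r,\omega\in H^1(Q_T)\cap L^\infty(Q_T)$ and $\dot r=-r\dv\bv$, the last term is
$$\int_{Q_t}r\dot\omega=\Big[\int_\Omega r\omega\Big]_0^t-\int_{Q_t}r\omega\,\dv(\bu-\bv),$$
which is also bounded by $C$. By Young's inequality, for some $c_1>0$,
\begin{equation}\label{A1}
A_1\ge c_1\int_{Q_t}|\dot\bv|^2-C-C\int_0^tY.
\end{equation}

For the viscous term we use $\bs z=\partial_t\bv-\Delta\bv+\ell\bv$ and obtain
\begin{equation}\label{A2}
\begin{aligned}
A_2&=\tfrac\nu{2\tau}\int_{Q_t}|\bD(\bu-\bv)|^2+\nu\int_{Q_t}\bD\bv:\bD\bs z\\
&\ge\tfrac\nu{2\tau}\int_{Q_t}|\bD(\bu-\bv)|^2+\nu\int_{Q_t}|\nabla\bD\bv|^2-\tfrac\nu2(\psi^*)^2.
\end{aligned}
\end{equation}

Since $\Delta\bv-\nabla(\dv\bv)$ is divergence free,
$$A_3=\int_{Q_t}\widehat P'(\zeta)\nabla\zeta\cdot(\dot\bv+\bs b)-\int_{Q_t}\big(P_1'(\zeta)+P_2'(\zeta)\big)\nabla\zeta\cdot\nabla(\dv\bv).$$
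To the term with $P_1'$ we apply \eqref{weighted}, with $\alpha=P_1'$ and $\xi=-\dv\bv$, and to the others Young's inequality. This gives
\begin{equation}\label{A3}
A_3\ge c\|\nabla\zeta(t)\|_2^2-\int_{Q_t}\Big(\tfrac{c_1}2|\dot\bv|^2+\tfrac\nu2|\nabla\bD\bv|^2\Big)-C\Big(1+Y(0)+\int_0^tY\Big).
\end{equation}

For the last term we introduce the relative potential
$\Pi=\int_\zeta^\eta\big(P_1(s)-P_1(\zeta)\big)\,ds$,
which lies between $c|\eta-\zeta|^2$ and $C|\eta-\zeta|^2$. By the chain rule,
$$\dot\Pi=-\big(P_1(\eta)-P_1(\zeta)\big)\dv(\bu-\bv)-\big(P_1(\eta)-P_1(\zeta)-P_1'(\zeta)(\eta-\zeta)\big)\dv\bv,$$
and the second product is bounded by $C|\eta-\zeta|^2$. Using \eqref{chain} for $\Pi$, and Young's inequality for the term with $P_2$, we find
\begin{equation}\label{A4}
A_4\ge\tfrac c\tau\|\eta(t)-\zeta(t)\|_2^2-\tfrac\nu{2\tau}\int_{Q_t}|\bD(\bu-\bv)|^2-C\Big(Y(0)+\int_0^tY\Big).
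\end{equation}

We insert \eqref{A1}--\eqref{A4} in \eqref{split}. As $\I_t(\bv)\le0$, for a.e. $t$ we have
$$Y(t)+\int_{Q_t}\big(|\dot\bv|^2+\nu|\nabla\bD\bv|^2\big)+\tfrac1\tau|\I_t(\bv)|\le C\Big(1+Y(0)+\int_0^tY\Big).$$
Gr\"onwall's inequality and $\|\bu\cdot\nabla\bv\|_2\le C$ yield \eqref{keyest}. A factor $1/\nu$ enters the constants only through $P_2$.
\end{proof}

\begin{theorem}\label{regularity}
Assume \eqref{Apsi}--\eqref{AH1} and $\nu\ge0$. Then every weak solution is a strong solution, and
\begin{equation}\label{bounds}
\|\nabla\rho\|_{L^\infty(0,T;\bs L^2(\Omega))}^2+\|\partial_t\bu\|_2^2+\nu\|\nabla\bD\bu\|_2^2\le C,
\end{equation}
the last term being absent if $\nu=0$. Moreover, $\bG:=\bg+\nu\dv\bD\bu$ satisfies $\|\bG\|_2\le C$ and
\begin{gather}
\int_{Q_T}\bG\cdot(\bu-\bw)\ge0,\qquad\forall\bw\in\KK_\psi,\label{normal}\\
\int_{Q_T}\bG\cdot(\bu-J_\tau\bu)\le C\tau,\qquad0<\tau\le1.\label{second}
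\end{gather}
\end{theorem}

\begin{proof}
We apply Lemma \ref{key} with $\zeta^0=\eta^0$, so that $Y(0)=\|\nabla\eta^0\|_2^2$. As $\tau\to0$, we have $\zeta\to\eta$ in $L^\infty(0,T;L^2(\Omega))$, $J_\tau\bu\rightharpoonup\bu$ in $\W$ and $J_\tau\bu(0)\to\bu^0$. This proves \eqref{class} and \eqref{bounds}, and hence the bound on $\bG$. By \eqref{link}, $\I_t(\bv)$ is continuous in $t$ and
$$0\le-\I_T(\bv)=\int_{Q_T}\bG\cdot(\bu-\bv)+\tfrac\nu2\|\bD(\bu-\bv)\|_2^2,\qquad\forall\bv\in\KK_\psi\cap\W.$$
For $\bv=J_\tau\bu$, this identity and \eqref{keyest} give \eqref{second}. Given $\bw\in\KK_\psi$, we take $\bv=\bu+\theta(J_\tau\bw-\bu)$ with $0<\theta<1$, divide by $\theta$, and let first $\theta\to0$ and then $\tau\to0$. We obtain \eqref{normal}, which is \eqref{strong}.
\end{proof}

The same estimate gives existence in the inviscid case and for discontinuous densities.

\begin{theorem}\label{existence}
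Assume \eqref{Apsi}--\eqref{Adata}. For each $\nu\ge0$ there exists a weak solution. Under \eqref{AH1} it is a strong solution, and if in addition $d=2$ and $\nu>0$ it is the only weak solution.
\end{theorem}

\begin{proof}
Let $\eta^0_n$ be mollifications converging to $\eta^0$. Put $\nu_n=\nu$ if $\nu>0$ and $\nu_n=1/n$ if $\nu=0$, and let $(e^{\eta_n},\bu_n)$ be the corresponding solutions given by Theorem \ref{viscous}. For $0<\eps<1$, choose a mollification $\zeta^0$ of $\eta^0$ with $\|\eta^0-\zeta^0\|_2<\eps$, and then $\tau$ with $\tau(1+\|\nabla\zeta^0\|_2^2)\le\eps^2$. For large $n$, Lemma \ref{key} applies with $\tau(1+Y(0))\le2\eps^2$ and $C$ independent of $n$ and $\eps$. The functions $\zeta_n$ and $\bv_n=J_\tau\bu_n$ of that lemma satisfy
$$\|\eta_n-\zeta_n\|_2\le C\eps,\qquad\|\bu_n-\bv_n\|_2=\tau\|\partial_t\bv_n-\Delta\bv_n+\ell\bv_n\|_2\le C\eps.$$
For fixed $\eps$ they are bounded in $H^1(Q_T)$. Hence $\{(\eta_n,\bu_n)\}_n$ is relatively compact in $L^2(Q_T)$.

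This sequence is also uniformly bounded. A subsequence converges a.e. in $Q_T$ to some $(\eta,\bu)$, with $\nabla\bu_n\rightharpoonup\nabla\bu$ in $\bs L^2(Q_T)$ and $\bu\in\KK_\psi$. We can then pass to the limit in the continuity equation and, for a.e. $t$, in \eqref{weak}, using lower semicontinuity in the viscous term. The remaining assertions follow from Theorems \ref{regularity} and \ref{unique}.
\end{proof}

\section{Existence of integrable Lagrange multipliers}

In this section we assume \eqref{Apsi}--\eqref{AH1} and $\nu\ge0$, and $(\rho,\bu)$ is any weak solution. By Theorem \ref{regularity} it is strong, and in particular $\bu\in\bs C(\overline Q_T)$. We consider finite measures $\sig$ on $\overline Q_T$, with values in the symmetric matrices, such that
\begin{gather}
\int\bD\bs\varphi:d\sig=\int_{Q_T}\bG\cdot\bs\varphi,\qquad\forall\bs\varphi\in\mathscr C:=C\big([0,T];\bs C^1(\Omega)\big),\label{s1}\\
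\int\psi\,d|\sig|\le\int_{Q_T}\bG\cdot\bu.\label{s2}
\end{gather}
The estimate \eqref{second} forces the direction of $\sig$ to vary slowly, and this rules out concentrations.

\begin{lemma}\label{integrable}
If $\sig$ satisfies \eqref{s1} and \eqref{s2}, then $\sig=\lambda\bD\bu\,dx\,dt$ for a function $\lambda\ge0$ such that
\begin{equation}\label{lambda}
\lambda\big(|\bD\bu|-\psi\big)=0\ \text{ a.e. in }Q_T,\qquad\int_{Q_T}\lambda\log^2(1+\lambda)\le C.
\end{equation}
\end{lemma}

\begin{proof}
Convolutions below are in $x\in\R^d$ and act on periodic functions and measures. For a kernel $K$ we write $K_\tau(x)=\tau^{-d/2}K(x/\sqrt\tau)$. We use the two even probability densities
$$k(x)=c_d\,e^{-2\sqrt{1+|x|^2}},\qquad b(x)=\int_0^\infty(4\pi s)^{-\frac d2}e^{-s-\frac{|x|^2}{4s}}\,ds,$$
both in $W^{1,1}(\R^d)$. Clearly $|\nabla k|\le2k$. Restricting the last integral to $1\le s-|x|/2\le2$, we see that $b\ge c(1+|x|)^{-d/2}e^{-|x|}\ge c'k$.

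\emph{Step 1: there is no concentration in time.} By \eqref{s2}, $|\sig|(\overline Q_T)\le C$. Let $\chi\in C([0,T])$, $0\le\chi\le1$. Taking $\bs\varphi=\chi\,k_\tau*\bu$ in \eqref{s1} and letting $\tau\to0$, we get $\int_{Q_T}\chi\bG\cdot\bu\le\int\chi\psi\,d|\sig|$. The same holds for $1-\chi$, so \eqref{s2} implies
\begin{equation}\label{marginal}
\int\chi\psi\,d|\sig|=\int_{Q_T}\chi\,\bG\cdot\bu.
\end{equation}
The time marginal of $|\sig|$ is thus absolutely continuous, and we can disintegrate $\sig=\sig_t\,dt$, $|\sig|=|\sig_t|\,dt$. We set
$$m=m_\tau=k_\tau*|\sig_t|,\qquad\bN=\bN_\tau=(k_\tau*\sig_t)/m,$$
with $\bN=\bs0$ at the times when $\sig_t=\bs0$. These functions are smooth in $x$, and
\begin{equation}\label{mN}
|\bN|\le1,\qquad\int_{Q_T}m\le C,\qquad-\dv(m\bN)=k_\tau*\bG.
\end{equation}

\emph{Step 2: the direction $\bN$ is aligned with $\bD\bu$.} For $K\in W^{1,1}(\R^d)$ we have $K*\bu\in\mathscr C$, and
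$$\mathcal E(K)=\int K*\psi\,d|\sig|-\int\bD(K*\bu):d\sig$$
is linear in $K$ and nonnegative when $K\ge0$. Hence $c'\mathcal E(k_\tau)\le\mathcal E(b_\tau)$. Convolution with $b_\tau$ is the operator $\frac1\tau\int_0^\infty e^{-s/\tau}e^{s\Delta}\,ds$, so $b_\tau*\psi\le\psi+C\tau$. As $\bu\in\W$ and $\bu(0)=\bu^0$, we have $\|e^{-\ell s}\bu(\cdot-s)-\bu\|_2\le Cs$, and therefore $\|J_\tau\bu-b_\tau*\bu\|_2\le C\tau$. By \eqref{s1}, \eqref{s2} and \eqref{second},
$$\mathcal E(b_\tau)\le C\tau+\int_{Q_T}\bG\cdot(\bu-b_\tau*\bu)\le C\tau.$$
Computing $\mathcal E(k_\tau)$ by Fubini's theorem, we conclude that
\begin{equation}\label{aligned}
\int_{Q_T}m\,(\psi-\bN:\bD\bu)\le C\tau.
\end{equation}
The integrand is nonnegative, because $\psi-\bN:\bD\bu\ge\psi(1-|\bN|)\ge\frac{\psi_*}2(1-|\bN|^2)$.

\emph{Step 3: a weighted bound for $\nabla\bN$.} Write $\sig_t=\mathbf n|\sig_t|$, with $|\mathbf n|=1$. For fixed $t$,
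\begin{gather*}
m(x)\,\partial_j\bN(x)=\int\partial_jk_\tau(x-y)\big(\mathbf n(y)-\bN(x)\big)\,d|\sig_t|(y),\\
\int k_\tau(x-y)\,|\mathbf n(y)-\bN(x)|^2\,d|\sig_t|(y)=m(x)\big(1-|\bN(x)|^2\big).
\end{gather*}
Since $|\nabla k_\tau|\le2\tau^{-1/2}k_\tau$, the Cauchy-Schwarz inequality gives $|\nabla\bN|^2\le\frac4\tau(1-|\bN|^2)$. By Step 2,
\begin{equation}\label{gradN}
\int_{Q_T}m|\nabla\bN|^2\le C.
\end{equation}

\emph{Step 4: the logarithmic estimate.} For $L\ge1$, let
$$\Phi(m)=\Phi_L(m)=\int_0^m\log^2\big(1+\min\{s,L\}\big)\,ds,\qquad\Psi(m)=m\Phi'(m)-\Phi(m).$$
Then $0\le\Psi'(s)=s\Phi''(s)\le2\sqrt{\Phi'(s)}$, so $0\le\Psi(m)\le2\sqrt{m\Phi(m)}$. Also $\Phi'(m)^2\le Cm$, uniformly in $L$. We multiply the equation in \eqref{mN} by $\Phi'(m)\bu$. For a.e. $t$, two integrations by parts give
\begin{align*}
\int_\Omega\Phi'(m)\,(k_\tau*\bG)\cdot\bu&=\int_\Omega\Big(m\Phi'(m)\,\bN:\bD\bu+\bN\bu\cdot\nabla\Psi(m)\Big)\\
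&=\int_\Omega\Big(\Phi(m)\,\bN:\bD\bu-\Psi(m)\,\bu\cdot(\dv\bN)\Big).
\end{align*}
We integrate in $t$ and use $\|\bu\|_\infty+\|\bG\|_2\le C$ and \eqref{gradN}, obtaining
$$\int_{Q_T}\Phi(m)\,\bN:\bD\bu\le C+C\Big(\int_{Q_T}\Phi(m)\Big)^{\frac12}.$$
As $\Phi(m)\le m\log^2(1+L)$, by \eqref{aligned} the left hand side is at least $\psi_*\int_{Q_T}\Phi(m)-C\tau\log^2(1+L)$. Consequently, with $C$ independent of $L$,
\begin{equation}\label{log}
\limsup_{\tau\to0}\int_{Q_T}\Phi_L(m_\tau)\le C.
\end{equation}

\emph{Step 5: conclusion.} We have $\Phi_L(m)\ge(m-L)^+\log^2(1+L)$, and $m_\tau\rightharpoonup|\sig|$ weakly* as measures. For every relatively open $U\subset\overline Q_T$ and every $L$, it follows that
$$|\sig|(U)\le\liminf_{\tau\to0}\int_Um_\tau\le L|U|+\frac C{\log^2(1+L)}.$$
So $\sig$ is absolutely continuous, and we identify it with its density. Then $m_\tau\to|\sig|$ and $m_\tau\bN_\tau\to\sig$ in $L^1(Q_T)$, and \eqref{aligned} yields $\psi|\sig|=\sig:\bD\bu$ a.e. Since $|\bD\bu|\le\psi$, this forces $\bD\bu=\psi\sig/|\sig|$ wherever $\sig\ne\bs0$. Thus $\lambda=|\sig|/\psi$ satisfies $\sig=\lambda\bD\bu$ and the first condition in \eqref{lambda}. Finally, \eqref{log} gives $\int_{Q_T}\Phi_L(|\sig|)\le C$. We let $L\to\infty$ and use $\int_0^m\log^2(1+s)\,ds\ge\frac m2\log^2(1+\frac m2)$ to get the second condition.
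\end{proof}

\begin{theorem}\label{main}
Assume \eqref{Apsi}--\eqref{AH1}, with $d\ge2$, $\nu\ge0$ and $T>0$ arbitrary. Then problem \eqref{system}, with initial data $(\rho^0,\bu^0)$, has a solution such that
\begin{gather*}
\rho,\ 1/\rho\in L^\infty(Q_T),\qquad\nabla\rho,\ \partial_t\rho\in L^\infty\big(0,T;L^2(\Omega)\big),\\
\bu\in\W\cap L^\infty\big(0,T;\bs W^{1,q}(\Omega)\big)\ \ \forall q<\infty,\qquad\nu\bu\in L^2\big(0,T;\bs H^2(\Omega)\big),\\
\lambda\log^2(1+\lambda)\in L^1(Q_T),\qquad\dv(\lambda\bD\bu)\in\bs L^2(Q_T).
\end{gather*}
In fact, every weak solution $(\rho,\bu)$ has this regularity and admits such a multiplier. If $\rho H'(\rho)-H(\rho)=P(\rho)$, the energy $E=\int_\Omega\big(\frac12\rho|\bu|^2+H(\rho)\big)$ satisfies
$$E(t)+\int_{Q_t}(\nu+\lambda)|\bD\bu|^2=E(0)+\int_{Q_t}\rho\ff\cdot\bu,\qquad t\in[0,T].$$
\end{theorem}

\begin{proof}
The existence and the regularity of $(\rho,\bu)$ are given by Theorems \ref{existence} and \ref{regularity}. By \eqref{normal} and homogeneity,
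$$\Big|\int_{Q_T}\bG\cdot\bs\varphi\Big|\le\|\bD\bs\varphi/\psi\|_\infty\int_{Q_T}\bG\cdot\bu,\qquad\forall\bs\varphi\in\mathscr C.$$
So $\bD\bs\varphi/\psi\mapsto\int_{Q_T}\bG\cdot\bs\varphi$ is a well defined functional, of norm at most $\int_{Q_T}\bG\cdot\bu$, on a subspace of the continuous symmetric matrix fields on $\overline Q_T$. By the Hahn-Banach and Riesz theorems it is represented by a measure $\psi\sig$, where $\sig$ satisfies \eqref{s1} and \eqref{s2}. Lemma \ref{integrable} provides $\lambda$, and \eqref{s1} becomes $-\dv\big((\nu+\lambda)\bD\bu\big)=\bg$, which is the momentum equation. The continuity equation and the definition of $\bg$ give, for a.e. $t$,
\begin{equation}\label{energy}
E'=\int_\Omega(\rho\ff-\bg)\cdot\bu=\int_\Omega\big(\rho\ff\cdot\bu-\nu|\bD\bu|^2-\bG\cdot\bu\big).
\end{equation}
By \eqref{marginal}, $\int_\Omega\bG\cdot\bu=\int_\Omega\lambda|\bD\bu|^2$, and the energy equality follows.
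\end{proof}

\begin{remark}
For $\nu=0$ the stress $\lambda\bD\bu$ vanishes a.e. below the threshold. Acting only where $|\bD\bu|=\psi$, it nevertheless keeps the velocity continuous and the density in $H^1$ for all times. In particular, no shocks form.
\end{remark}

\section{Thick flows as limits of power-law flows}

As in \cite{BBS}, we now take $\psi=1$, $\ff=\bs0$ and $P(\rho)=\rho^\gamma$, $\gamma>1$, with $H=P/(\gamma-1)$. We allow any $\nu\ge0$. On symmetric matrices let $F_p(\mathbf A)=\frac\nu2|\mathbf A|^2+\frac1p|\mathbf A|^p$, $p>d$, with convex conjugate $F_p^*$.

Following \cite{AFN}, a \emph{dissipative solution} of the power-law system consists of
$$0\le\rho_p\in L^\infty\big(0,T;L^\gamma(\Omega)\big),\qquad\bu_p\in L^p\big(0,T;\bs W^{1,p}(\Omega)\big),$$
a symmetric $\bS_p\in\bs L^1(Q_T)$, and a weakly* measurable family $\bR_p(t)$ of positive semidefinite matrix measures on $\Omega$, with the following two properties. First,
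\begin{equation}\label{psystem}
\begin{cases}
\partial_t\rho_p+\dv(\rho_p\bu_p)=0,\\
\partial_t(\rho_p\bu_p)+\dv\mathbf F_p=\dv\bS_p,\qquad\mathbf F_p=\rho_p\bu_p\otimes\bu_p+P(\rho_p)\mathbf I+\bR_p,
\end{cases}
\end{equation}
in the sense of distributions, with initial data $\rho^0$ and $\rho^0\bu^0$. Second, for a.e. $t$,
\begin{equation}\label{penergy}
E_p(t)+\int_{Q_t}\big(F_p(\bD\bu_p)+F_p^*(\bS_p)\big)\le E^0:=\int_\Omega\big(\tfrac12\rho^0|\bu^0|^2+H(\rho^0)\big),
\end{equation}
where $E_p=\int_\Omega\big(\frac12\rho_p|\bu_p|^2+H(\rho_p)\big)+c_0\operatorname{tr}\bR_p(\Omega)$ and $c_0=c_0(d,\gamma)>0$.

Weak solutions that satisfy the energy inequality correspond to $\bR_p=\bs0$ and $\bS_p=(\nu+|\bD\bu_p|^{p-2})\bD\bu_p$. In \cite{AFN} dissipative solutions are constructed for all finite energy data in bounded Lipschitz domains, $d=2,3$. The next theorem applies to any periodic family of them, however it is obtained.

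\begin{theorem}\label{limit}
Assume \eqref{Adata} and let $(\rho_p,\bu_p,\bS_p,\bR_p)$ be dissipative solutions, with $p\to\infty$. Along a subsequence,
$$\rho_p\to\rho\ \text{ in }L^\gamma(Q_T),\qquad\bu_p\to\bu\ \text{ in }\bs L^q(Q_T)\ \ \forall q<\infty,\qquad\int_0^T|\bR_p|(\Omega)\to0,$$
where $(\rho,\bu)$ is a weak solution of \eqref{weak}. If \eqref{AH1} holds, then also
$$\bS_p\rightharpoonup(\nu+\lambda)\bD\bu\quad\text{weakly* as measures in }Q_T,$$
and $(\rho,\bu,\lambda)$ solves \eqref{system} with all the properties in Theorem \ref{main}. If, in addition, $d=2$ and $\nu>0$, the whole family $(\rho_p,\bu_p)$ converges.
\end{theorem}

\begin{proof}
We start with the weak limits. By \eqref{penergy}, $\rho_p$ is bounded in $L^\infty(0,T;L^\gamma)$, $\rho_p\bu_p$ is bounded in $L^\infty(0,T;\bs L^{2\gamma/(\gamma+1)})$, and $\|\bD\bu_p\|_p^p\le pE^0$. Mass and momentum are conserved, so the spatial mean $\overline\bu_p$ satisfies $|\overline\bu_p|\le C+\|\bu_p-\overline\bu_p\|_\infty$ at a.e. time. By Korn's inequality, $\{\bu_p\}_{p\ge q}$ is bounded in $L^q(0,T;\bs W^{1,q})$ for each $q>d$. A subsequence converges weakly in all these spaces to some $\bu$, with $\|\bD\bu\|_q\le T^{1/q}$. Hence $|\bD\bu|\le1$.

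By the continuity equation we may also assume $\rho_p\to\rho$ in $C([0,T];W^{1,q}(\Omega)')$ for a large $q$. This identifies the weak* limit of $\rho_p\bu_p$ as $\rho\bu$. The bound on the mean also holds for $\bu$, so $\bu\in\KK_1$. As $\rho$ solves the continuity equation, it is given by \eqref{eta}, and $c\le\rho\le C$.

Next we show that the energy defect vanishes. The use of a bound on $\dv\bu$ to absorb the pressure defect goes back to \cite{FLM}. Let $H_p=H(\rho_p)-H(\rho)-H'(\rho)(\rho_p-\rho)\ge0$ and
\begin{align*}
\mathcal D_p&=\int_\Omega\big(\tfrac12\rho_p|\bu_p-\bu|^2+H_p\big)+c_0\operatorname{tr}\bR_p(\Omega),\\
\mathbf M_p&=\rho_p(\bu_p-\bu)\otimes(\bu_p-\bu)+(\gamma-1)H_p\mathbf I+\bR_p.
\end{align*}
Then $|\mathbf M_p|(\Omega)\le C\mathcal D_p$, and we may assume $\mathcal D_p\rightharpoonup\mathcal D\ge0$ weakly* in $L^\infty(0,T)$. The differences $E_p-\mathcal D_p$ and $\mathbf F_p-\mathbf M_p$ are affine in $(\rho_p,\rho_p\bu_p)$, with bounded coefficients. So the first converges weakly* to the energy $E$ of $(\rho,\bu)$, and the second converges weakly in $\bs L^1(Q_T)$ to $\rho\bu\otimes\bu+P(\rho)\mathbf I$.

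For any measurable symmetric $\bZ$ with $|\bZ|\le1$, Fenchel's inequality in \eqref{penergy} gives
\begin{equation}\label{fenchel}
E_p(t)+\int_{Q_t}\Big(\bS_p:\bZ+\tfrac\nu2|\bD\bu_p|^2-\tfrac\nu2|\bZ|^2\Big)\le E^0+\tfrac Tp.
\end{equation}
In particular $\|\bS_p\|_1\le C$. We take $\bZ=\bD\bv$, with $\bv\in\KK_1$ smooth, and compute $\int_{Q_t}\bS_p:\bD\bv$ from \eqref{psystem}. Using $|\bD\bu_p|^2\ge2\bD\bu_p:\bD\bu-|\bD\bu|^2$ and passing to the weak* limit in $L^\infty(0,T)$, we get
\begin{multline*}
E(t)-E^0+\mathcal D(t)-\int_\Omega\rho\bu\cdot\bv(t)+\int_\Omega\rho^0\bu^0\cdot\bv(0)\\
+\int_{Q_t}\Big(\rho\bu\cdot\dot\bv+P(\rho)\dv\bv+\tfrac\nu2|\bD\bu|^2-\tfrac\nu2|\bD\bv|^2\Big)\le C\int_0^t\mathcal D.
\end{multline*}
Here $C$ does not depend on $\bv$, because $\mathbf M_p$ is symmetric and $|\bD\bv|\le1$. By the continuity equation and \eqref{chain},
$$\Big[\tfrac12\int_\Omega\rho|\bv|^2\Big]_0^t=\int_{Q_t}\rho\bv\cdot\dot\bv,\qquad\Big[\int_\Omega H(\rho)\Big]_0^t=-\int_{Q_t}P(\rho)\dv\bu.$$
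The previous inequality therefore reads
\begin{equation}\label{defect}
\I_t(\bv)+\mathcal D(t)\le C\int_0^t\mathcal D\qquad\text{for a.e. }t.
\end{equation}
By mollification it extends to all $\bv\in\KK_1\cap\W$. As in \cite{RS}, let $\bv_n+\frac1n\partial_t\bv_n=\bu$, $\bv_n(0)=\bu^0$. Then $\bv_n\in\KK_1\cap\W$, $\bv_n\to\bu$ in $L^2(0,T;\bs H^1(\Omega))$, and $\rho\,\partial_t\bv_n\cdot(\bu-\bv_n)\ge0$ pointwise. Thus $\liminf_n\I_t(\bv_n)\ge0$, and \eqref{defect} with Gr\"onwall's inequality gives $\mathcal D=0$.

Now \eqref{defect} says that $(\rho,\bu)$ is a weak solution. Moreover $\mathcal D_p\to0$ in $L^1(0,T)$. This gives the convergence of $\bR_p$ and of $\|\rho_p\|_\gamma$, hence $\rho_p\to\rho$ in $L^\gamma(Q_T)$. As $\rho\ge c$, it also gives $\bu_p\to\bu$ in measure, hence in every $\bs L^q(Q_T)$.

It remains to identify the stress under \eqref{AH1}, when $(\rho,\bu)$ is strong by Theorem \ref{regularity}. Let $\bS$ be a weak* limit of $\bS_p$ as measures in the open set $Q_T$, extended by zero to $\overline Q_T$, and let $\sig=\bS-\nu\bD\bu$. The limit of \eqref{psystem} is $-\dv\sig=\bG$ in $Q_T$. By cutting off in time and mollifying, this gives \eqref{s1}.

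In \eqref{fenchel} we take $\bZ$ continuous with compact support in $Q_T$, and let $p\to\infty$ and then $t\to T$. By \eqref{energy}, $E^0-E(T)=\int_{Q_T}(\bG\cdot\bu+\nu|\bD\bu|^2)$, so
$$\int\bZ:d\sig\le\int_{Q_T}\bG\cdot\bu+\tfrac\nu2\|\bZ-\bD\bu\|_2^2.$$
By dominated convergence this holds for all symmetric $\bZ\in\bs C(\overline Q_T)$ with $|\bZ|\le1$. We replace $\bZ$ by $\theta\bZ+(1-\theta)\bD(k_\tau*\bu)$, $0<\theta<1$, use \eqref{s1} and let $\tau\to0$. After dividing by $\theta$ we obtain
$$\int\bZ:d\sig\le\int_{Q_T}\bG\cdot\bu+\tfrac{\nu\theta}2\|\bZ-\bD\bu\|_2^2.$$
Letting $\theta\to0$ and taking the supremum over $\bZ$, we arrive at \eqref{s2}. By Lemma \ref{integrable}, $\bS=(\nu+\lambda)\bD\bu$, and we conclude as in Theorem \ref{main}. The last assertion follows from Theorem \ref{unique}.
\end{proof}

\begin{remark}
We have not proved the uniqueness of $(\rho,\bu)$ when $d\ge3$ or $\nu=0$, nor that of $\lambda$. The regularity estimate uses the periodicity and the positive lower bound on $\rho^0$. Our multiplier also requires \eqref{AH1}, which is not needed in one dimension \cite{BBS}.
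\end{remark}

\end{document}
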